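# Quadruple Galois canonical covers of cones: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to Gallego and Purnaprajna, of quadruple Galois canonical covers of singular surfaces of minimal degree. Viewing the target as a weighted projective plane, we obtain two equations for the cover from unique factorization and duality. The order of one 2-form along the curves over the vertex then determines the target and the four types of covers, and also gives the converse. A fifth case in the original list does not occur, and the converse stated for it is false.

## Introduction

Surfaces of general type whose canonical morphism covers a surface of minimal degree are two-dimensional analogues of hyperelliptic curves. Horikawa [Ho1] described the covers of degree 2, and Horikawa [Ho2] and Konno [Ko] those of degree 3. Gallego and Purnaprajna classified the Galois covers of degree 4, in [GP1] for smooth targets and in [GP2] for singular ones. This article gives a new proof of the main theorem of [GP2].

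The statement needs some notation. Let $\varphi:X\to W$ be a Galois canonical cover of a singular surface of minimal degree, and let $q:Y\to W$ be the minimal desingularization. The normalization $\overline X$ of $(X\times_WY)_{\rm red}$ fits in a square

$$\begin{matrix}\overline X&\xrightarrow{\ \overline q\ }&X\\ {\scriptstyle p}\downarrow&&\downarrow{\scriptstyle\varphi}\\ Y&\xrightarrow{\ q\ }&W.\end{matrix}\tag{$*$}$$

Let $C_0$ be the negative section and $f$ a fiber of the Hirzebruch surface $\mathbf F_2$. Let $p_1:\overline X_1\to\mathbf F_2$ be the double cover branched along a divisor $\Delta\sim4C_0+6f$. Write $R$ for its ramification divisor and $\overline C_0$ for the reduced inverse image of $C_0$. We distinguish four types of covers $p:\overline X\to\mathbf F_2$.

**Type 1.** $\overline X$ is the fiber product of $p_1$ and the double cover branched along a divisor $B\sim2C_0+6f$.

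**Type 2.** $p=p_1\circ p_2$, where $p_2$ is a double cover branched along $R+p_1^*B$, with $B\sim3f$ and trace zero module $p_1^*\mathcal O(-\frac12B-\frac14\Delta)$.

**Type 3.** $\overline X$ is the normalization of the fiber product of $p_1$ and the double cover branched along a divisor $C_0+B\sim4C_0+6f$, with $\Delta+B$ reduced.

**Type 4.** $p=p_1\circ p_2$, where $p_2$ is a double cover branched along $R+p_1^*B$, with $B\sim C_0+3f$ and trace zero module $p_1^*\mathcal O(-\frac12(B+C_0)-\frac14\Delta)\otimes\mathcal O(\overline C_0)$.

**Theorem.** *Let $X$ be a projective surface with at worst canonical singularities and with $K_X$ ample and base-point-free. Suppose that its canonical morphism $\varphi:X\to W$ is a Galois cover of degree $4$, with group $G$, of a singular surface of minimal degree.*

*Then $W$ is the quadric cone $S(0,2)$ and $X$ is regular. In $(*)$, the surface $\overline X$ has at worst canonical singularities and $\overline q$ is the morphism to its canonical model. The type of $p$ is as follows.*

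| | $G=\mathbf Z_2\times\mathbf Z_2$ | $G=\mathbf Z_4$ |
|---|---|---|
| $\overline q$ crepant | Type 1 | Type 2 |
| $\overline q$ noncrepant | Type 3 | Type 4 |

*In Type 3, $\overline q$ is the blowing up of two smooth points of $X$.*

*Conversely, let $\overline X$ be a normal surface with at worst canonical singularities, and let $p:\overline X\to\mathbf F_2$ be of one of the four types. Then $p$ fits in a square $(*)$ in which $W=S(0,2)$, the map $\overline q$ is the morphism to the canonical model $X$, and $\varphi$ is the canonical morphism of $X$. The cover $\varphi$ is Galois, and $G$ and $\overline q$ are as in the table.*

This is the main theorem of [GP2], with two points to note. (All references to [GP2] are to the arXiv text of December 2003.)

First, Type 4 is case 4.1) of that theorem, which also allows a case 4.2), with $\Delta\sim2C_0+2f$ and $B\sim4C_0+9f$. We show that 4.2) never occurs, so our direct statement is stronger. The converse asserted for 4.2) is false (Proposition 5.2).

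Second, the reducedness condition in Type 3 is part of the precise statement [GP2, Theorem 4.1], although the introduction of [GP2] omits it. The converse needs it (Remark 5.3).

The proof in [GP2] begins by passing to $\overline X$, so that the cover becomes flat. It then has to control the unknown morphism $\overline q$, through a case analysis of the fiber over the vertex, the inertia groups and the intermediate quotients. Four separate determinations of the eigensheaves on $Y$ follow, each with its own converse.

We proceed in the opposite order. The cone is $\mathbf P(1,1,e)$, and over its weighted coordinate ring the cover is already given by a free module. Duality determines the degrees of a basis, and the degrees determine the multiplication (Section 2). With the equations known, the discrepancy of $\overline q$ is given by one formula, and the four types are exactly the cases where it is nonnegative (Section 3). Section 4 translates the equations into branch divisors. No result of [GP1] or [GP2] is used.

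Several ingredients come from earlier work.

- The eigensheaf decomposition is basic to the theory of abelian covers; see [Pa], and [AP] for singular targets. The computation of integral closures in cyclic extensions of a factorial ring is classical; see [TZ, Lemma 1.3].
- Combining duality with the completeness of the canonical series is the method of [GP1]. Our degree count is the weighted form of the one made over $\mathbf P^2$ by Du and Gao [DuG, Lemma 3.2]. Gallardo and Mukherjee [GM] study pluricanonical $\mathbf Z_2^s$-covers of weighted projective threefolds.
- Our equations present $X$ as a complete intersection of two sextics in $\mathbf P(1,1,2,3,3)$. Oliverio [Ol] found this model for even surfaces with $K^2=8$, $p_g=4$, $q=0$ and free canonical system; see also [CLP, §3]. We do not use his theorem.

Dorothée and Gallego [DoG] have recently classified abelian canonical covers of degree at most 8 of smooth surfaces of minimal degree. They announce work of Dorothée on singular targets, which we have not seen.

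## 1. Background material

**Convention.** The ground field $k$ is algebraically closed of characteristic $0$. A *canonical cover* is the canonical morphism, onto its image, of a projective surface with at worst canonical singularities and ample, base-point-free canonical bundle. Such a morphism is finite.

**Notation.** By del Pezzo's theorem [EH], a singular surface of minimal degree is the cone $W=S(0,e)$ over a rational normal curve of degree $e\ge2$. Thus

$$W=\operatorname{Proj}S,\qquad S=k[x,y,z],\qquad\deg x=\deg y=1,\quad\deg z=e,$$

and $W$ is embedded by $S_e$. Let $w=(0:0:1)$ be the vertex and let $W^\circ=W-\{w\}$. The sheaves $\mathcal O(n)$ are invertible on $W^\circ$, and we have the standard formulas [Do]

$$H^0(W^\circ,\mathcal O(n))=S_n,\qquad H^1(W,\mathcal O(n))=0,\qquad\omega_{W^\circ}=\mathcal O(-e-2).$$

The morphism $q:Y=\mathbf F_e\to W$ identifies $Y-C_0$ with $W^\circ$. Put $\eta=y/x$ and $\zeta=z/x^e$. These are coordinates on the affine plane $x\ne0$. At a general point of $C_0$, the functions $\eta$ and $1/\zeta$ are coordinates, and $C_0$ is given by $1/\zeta=0$.

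For $0\neq g\in S_n$, let $D(g)$ be the closure in $Y$ of the divisor of $g$ on $W^\circ$. We take $f=D(x)$. Every effective divisor on $Y$ not containing $C_0$ is of the form $D(g)$, and it is reduced exactly when $g$ is square-free. Since $g/x^n=g(1,\eta,\zeta)$ has a pole of order $\deg_zg$ along $C_0$,

$$\operatorname{div}_Y(g/x^n)=D(g)-(\deg_zg)\,C_0-nf.\tag{1}$$

Let $Z$ be a normal variety, and let $D\sim2M$ with $D$ and $M$ Cartier and $D$ effective. The double cover branched along $D$ with trace zero module $\mathcal O(-M)$ is $\operatorname{Spec}(\mathcal O\oplus\mathcal O(-M))$. It is given locally by $t^2=h$, where $h$ is an equation of $D$, and its ramification divisor is $t=0$. If $Z$ is projective, $D$ and $\mathcal O(-M)$ determine the cover up to isomorphism. On $Y$, whose Picard group has no torsion, $D$ alone determines it.

**Lemma 1.1.**

1) *Such a double cover is normal if and only if $D$ is reduced.*

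2) *If $g\in k(Z)$ is not a square and $\operatorname{div}g=D-2M$ with $D$ reduced, then the normalization of $Z$ in $k(Z)(\sqrt g)$ is a double cover branched along $D$ with trace zero module $\mathcal O(-M)$.*

3) *Let $p_1:Z_1\to Z$ be a double cover branched along $\Delta\neq0$, with ramification divisor $R$. Let $Z_2\to Z_1$ be a double cover branched along $\varepsilon R+p_1^*B$, where $\varepsilon\in\{0,1\}$ and $B$ is an effective Cartier divisor. Then $Z_2$ is normal if and only if $\Delta+B$ is reduced.*

*Proof.* A double cover is finite and flat over $Z$, so it satisfies Serre's condition $S_2$. Over a discrete valuation ring, $t^2=h$ is regular exactly when $h$ has valuation at most $1$. This proves 1). For 2), apply 1) to the algebra $\mathcal O\oplus\mathcal O(-M)\sqrt g$.

In 3), if $Z_2$ is normal, so is its quotient $Z_1$. Hence we may assume that $\Delta$ is reduced and $Z_1$ is normal. Then $p_1$ is étale away from $\Delta$, and $p_1^*\Delta=2R$ with $R$ reduced. So $\varepsilon R+p_1^*B$ is reduced exactly when $B$ is reduced and has no component in common with $\Delta$. ∎

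**Lemma 1.2.** *Let $\overline q:\overline X\to X$ be a birational morphism of normal projective surfaces, with reduced exceptional divisor $E\ne0$. Suppose that $K_X$ is Cartier and ample and that $K_{\overline X}=\overline q^*K_X+\delta E$.*

1) *If $X$ has canonical singularities, then $\delta\ge0$. If moreover $\delta=0$, then $\overline X$ has canonical singularities.*

2) *If $\overline X$ has canonical singularities and $\delta\ge0$, then $X$ has canonical singularities and $\overline q$ is the morphism to the canonical model.*

*Proof.* The number $\delta$ is a discrepancy over $X$. On a resolution of $\overline X$, the discrepancy divisor over $X$ is the one over $\overline X$ plus the pullback of $\delta E$. This gives the claims about singularities. In 2), $\delta E$ is effective and exceptional, so $X$ and $\overline X$ have the same canonical ring. ∎

## 2. The equations of the cover

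**Definition 2.1.** Let $\varepsilon\in\{0,1\}$, $a\in S_{2e+2}$ and $b\in S_{(2-\varepsilon)(e+1)}$, with $ab$ nonzero and square-free. Give $u$ and $v$ degree $e+1$, and put

$$T(a,b)=S[u,v]/(u^2-a,\ v^2-bu^\varepsilon),\qquad X(a,b)=\operatorname{Proj}T(a,b).$$

The ring $T(a,b)$ is a free $S$-module with basis $1,u,v,uv$. We write $U=u/x^{e+1}$ and $V=v/x^{e+1}$.

**Proposition 2.2.** *Every Galois canonical cover $\varphi:X\to W$ of degree $4$ is isomorphic over $W$ to some $X(a,b)$.*

*Proof.* *Step 1: a basis.* Let $G$ be the Galois group. We have inclusions of graded rings

$$S\subset k(W)[x,x^{-1}]\subset k(X)[x,x^{-1}].$$

Let $T$ be the integral closure of $S$ in the last ring. It is a graded normal domain on which $G$ acts, so it is the direct sum of its eigenspaces $T_\chi$.

For each character $\chi$, the $\chi$-eigenspace of $k(X)$ is a line over $k(W)$, and the fourth power of a generator lies in $k(W)$. Multiply this generator by a suitable quotient of homogeneous polynomials. Since $S$ is factorial, we can obtain in this way a homogeneous element $t_\chi$ such that $t_\chi^4$ lies in $S$ and has no irreducible factor of multiplicity $\geq4$. We take $t_1=1$.

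Any homogeneous element of character $\chi$ is $ht_\chi$, with $h$ a quotient of homogeneous polynomials. It is integral over $S$ if and only if $h^4t_\chi^4\in S$, that is, if and only if $h\in S$. Hence

$$T=\bigoplus_\chi S\,t_\chi.$$

The surface $\operatorname{Proj}T$ is normal, is finite over $W$ and has function field $k(X)$, so it is $X$. With $d_\chi=\deg t_\chi$, we get $\varphi_*\mathcal O_X=\bigoplus\mathcal O(-d_\chi)$.

*Step 2: the degrees.* Duality for a finite morphism gives $\varphi_*\omega_X\cong\mathcal Hom(\varphi_*\mathcal O_X,\omega_W)$; see [Ha, Ex. III.7.2]. Since $\omega_X=\varphi^*\mathcal O(e)$, on $W^\circ$ this reads

$$\bigoplus\mathcal O(e-d_\chi)\cong\bigoplus\mathcal O(d_\chi-e-2).$$

Taking sections of all twists gives an isomorphism of graded free $S$-modules. So the list of the four $d_\chi$, with multiplicities, is invariant under $d\mapsto2e+2-d$.

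The morphism $\varphi$ is given by the complete canonical series, so $H^0(\omega_X)=\bigoplus S_{e-d_\chi}$ equals $S_e$. Thus $d_\chi\ge e+1$ for $\chi\ne1$. As $d_1=0$, the symmetry forces the list to be

$$0,\quad e+1,\quad e+1,\quad2e+2.$$

Call the corresponding basis elements $1,u,v,t$.

*Step 3: the multiplication.* Let $G=\mathbf Z_2\times\mathbf Z_2$. Then $u^2,v^2\in S$ and $uv\in St$.

Let $G=\mathbf Z_4$. If $t$ had the character of order $2$, then $u^2$ and $v^2$ would lie in $St$ and have the degree of $t$. Then $u/v$ would be constant, although $u$ and $v$ have different characters. So we may assume that $u$ has the character of order $2$. Then $u^2\in S$, $v^2\in Su$ and $uv\in St$.

For both groups, comparing degrees shows that $uv$ is a nonzero constant multiple of $t$. So $1,u,v,uv$ is a basis of $T$, with $u^2=a$ and $v^2=bu^\varepsilon$ for nonzero $a,b$ of the required degrees. Since $T$ is normal, Lemma 1.1, 3), applied over $\operatorname{Spec}S$, shows that $ab$ is square-free. ∎

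**Proposition 2.3.** *Let $X=X(a,b)$ and let $\varphi:X\to W$ be the projection.*

1) *$X$ is a normal irreducible surface with $H^1(\mathcal O_X)=0$. The cover $\varphi$ is Galois, with group $\mathbf Z_2\times\mathbf Z_2$ if $\varepsilon=0$ and $\mathbf Z_4$ if $\varepsilon=1$.*

2) *Let $H$ be the hyperplane section $z=0$ of $W$. The rational form*
$$\theta=\frac{\zeta}{UV}\,d\eta\wedge d\zeta$$
*has divisor $\varphi^*H$ on $X$. The divisor $K_X$ is Cartier, ample and base-point-free, and $\varphi$ is the canonical morphism.*

*Proof.* The ring $T(a,b)$ is normal by Lemma 1.1, 3). It is positively graded with degree zero part $k$, so it is a domain. The group acts by $(u,v)\mapsto(\pm u,\pm v)$ if $\varepsilon=0$, and is generated by $(u,v)\mapsto(-u,\sqrt{-1}\,v)$ if $\varepsilon=1$. We have

$$\varphi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-e-1)^{\oplus2}\oplus\mathcal O(-2e-2),$$

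so $H^1(\mathcal O_X)=0$ and $H^0(\varphi^*\mathcal O(e))=S_e$.

On $W^\circ$ the form $d\eta\wedge d\zeta$ has divisor $-(e+2)\operatorname{div}x$. Over $W^\circ$ the map $\varphi$ is a composition of two double covers, with total ramification divisor $\operatorname{div}u+\operatorname{div}v$. Since $\zeta/(UV)=zx^{e+2}/(uv)$, the Hurwitz formula gives $\operatorname{div}\theta=\varphi^*H$ over $W^\circ$. The set $\varphi^{-1}(w)$ is finite, so this equality holds on $X$. The remaining claims follow. ∎

## 3. The discrepancy over the vertex

Let $X=X(a,b)$, with no assumption on its singularities, and form the square $(*)$. The group $G$ acts transitively on the fibers of the finite map $X\times_WY\to Y$ and preserves the unique component dominating $Y$. So this product is irreducible, and $\overline X$ is the normalization of $Y$ in $k(X)$.

The exceptional locus of $\overline q$ is $E=p^{-1}(C_0)_{\rm red}$. Since $p$ is Galois, $p^*C_0=rE$, where $r$ is the order of the inertia group, which is cyclic. Put

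$$\alpha=\deg_za,\qquad\beta=\deg_zb,\qquad N=(2+\varepsilon)\alpha+2\beta.$$

**Proposition 3.1.** *We have*

$$K_{\overline X}=\overline q^*K_X+\delta E,\qquad\delta=\frac{r(N-8)}4-1.$$

*Moreover, $\delta\ge0$ if and only if $e=2$ and, after possibly exchanging $a$ and $b$ when $\varepsilon=0$, the triple $(\varepsilon,\alpha,\beta)$ appears in the following table.*

| Row | $\varepsilon$ | $\alpha$ | $\beta$ | $N$ | $r$ | $\delta$ | class of $D(b)$ |
|---|---|---|---|---|---|---|---|
| 1 | 0 | 3 | 2 | 10 | 2 | 0 | $2C_0+6f$ |
| 2 | 1 | 3 | 0 | 9 | 4 | 0 | $3f$ |
| 3 | 0 | 3 | 3 | 12 | 2 | 1 | $3C_0+6f$ |
| 4 | 1 | 3 | 1 | 11 | 4 | 2 | $C_0+3f$ |

*Proof.* The curve $H$ misses $w$. So the discrepancy of a component $F$ of $E$ is the order along $F$ of

$$\theta=\frac{\zeta^2}{UV}\cdot d\eta\wedge\frac{d\zeta}\zeta.$$

At a general point of $F$ we have coordinates $\eta,\tau$, where $\tau$ is an equation of $F$ and $1/\zeta$ is a unit times $\tau^r$. Hence $d\eta\wedge d\zeta/\zeta$ has order $-1$ and $\zeta^2$ has order $-2r$. By (1), the function

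$$(UV)^4=a^{2+\varepsilon}b^2/x^{8e+8}$$

has order $-N$ along $C_0$, so $UV$ has order $-rN/4$ along $F$. This proves the formula.

Suppose that $\delta\ge0$, so that $N>8$. If $e\ge3$, the degrees of $a$ and $b$ give $\alpha\le2$ and $\beta\le2-\varepsilon$, whence $N\le8$. Therefore $e=2$ and $\alpha\le3$. If $\varepsilon=0$, then $\beta\le3$ and $\alpha+\beta\ge5$. If $\varepsilon=1$, then $\beta\le1$, which forces $\alpha=3$. These are the four rows.

It remains to compute $r$ in each row. The function $U^2=a/x^6$ has odd order along $C_0$, so $r$ is even. If $\varepsilon=0$, this gives $r=2$, since the inertia group is cyclic. If $\varepsilon=1$, then $V^4=ab^2/x^{12}$ has odd order along $C_0$, so $r=4$. The values of $\delta$ follow, and the last column comes from (1). ∎

## 4. Quadruple Galois canonical covers: crepant and noncrepant cases

**Proposition 4.1.** *Let $e=2$ and let $(a,b)$ belong to row $i$. Then $p$ is of Type $i$, with $\Delta=C_0+D(a)$ and $B=D(b)$.*

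*In row 3, $\overline X$ is smooth along $E$ and $\overline q$ is the blowing up of two smooth points. In row 4, $\overline X$ is smooth along $E$ except for one $A_1$ point.*

*Proof.* The divisor $\Delta+B$ is reduced. The curve $D(a)\sim3C_0+6f$ is disjoint from $C_0$, since $D(a)\cdot C_0=0$. By (1),

$$\operatorname{div}_Y(U^2)=\Delta-2(2C_0+3f).$$

By Lemma 1.1, the normalization $\overline X_1$ of $Y$ in $k(W)(U)$ is the double cover $p_1$ branched along $\Delta$. It is smooth along $\overline C_0\cong\mathbf P^1$, and

$$p_1^*C_0=2\overline C_0,\qquad\overline C_0^{\,2}=-1,\qquad\operatorname{div}U=R-p_1^*(2C_0+3f).$$

Now $V^2=U^\varepsilon\,b/x^{6-3\varepsilon}$. Using (1) again, we find on $\overline X_1$

$$\operatorname{div}(V^2)=(\varepsilon R+p_1^*B)-2M,\qquad M=(\beta+2\varepsilon)\overline C_0+3p_1^*f.$$

By Lemma 1.1, $p_2:\overline X\to\overline X_1$ is the double cover branched along $\varepsilon R+p_1^*B$ with trace zero module $\mathcal O(-M)$.

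*Crepant case.* In rows 1 and 2 we have $M=p_1^*(C_0+3f)$. In row 1, $p_2$ is therefore the base change of the double cover of $Y$ branched along $B$. This is Type 1. In row 2 the class $C_0+3f$ equals $\frac12B+\frac14\Delta$. This is Type 2.

*Noncrepant case.* In row 3, the argument given for $U$ shows that $k(W)(V)$ is the function field of the double cover of $Y$ branched along $C_0+B$. The fiber product of this cover with $p_1$ is finite and flat over $Y$, with generic fiber $\operatorname{Spec}k(X)$. So its normalization is $\overline X$, and $p$ is of Type 3.

Here $B$ misses $C_0$, so $p_2$ is étale over a neighborhood of $\overline C_0\cong\mathbf P^1$. Thus $E$ consists of two disjoint $(-1)$-curves in the smooth locus of $\overline X$. By Castelnuovo's criterion and the normality of $X$, the map $\overline q$ is the blowing up of two smooth points.

In row 4 we have $M=p_1^*(2C_0+3f)-\overline C_0$, and the class $2C_0+3f$ equals $\frac12(B+C_0)+\frac14\Delta$. This is Type 4. Near $\overline C_0$ the branch curve of $p_2$ is $\overline C_0+p_1^*B$, and $\overline C_0\cdot p_1^*B=C_0\cdot B=1$. So its only singularity on $\overline C_0$ is one node, which gives one $A_1$ point of $\overline X$. ∎

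**Proof of the Theorem.** Let $\varphi$ be as in the direct statement. By Proposition 2.2, $X=X(a,b)$. By Proposition 2.3, $X$ is regular and $\varepsilon$ determines $G$. Lemma 1.2 gives $\delta\ge0$, so by Proposition 3.1 we have $W=S(0,2)$ and $(a,b)$ belongs to one of the four rows. The map $\overline q$ is crepant exactly in rows 1 and 2. Proposition 4.1 gives the type of $p$, and describes $\overline q$ in Type 3.

The singularities of $\overline X$ are canonical. In rows 1 and 2 this is Lemma 1.2, 1). In rows 3 and 4 it follows from Proposition 4.1, because $\overline q$ is an isomorphism away from $E$. By Lemma 1.2, 2), $\overline q$ is the morphism to the canonical model.

Conversely, let $\overline X$ be normal with canonical singularities, and let $p$ be of Type $i$. Then $\Delta+B$ is reduced, by definition in Type 3 and by Lemma 1.1, 3) in the other types. Since $\Delta\cdot C_0<0$, the divisor $\Delta$ contains $C_0$. Therefore

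$$\Delta=C_0+D(a),\qquad B=D(b),$$

with $ab$ square-free. By (1), the classes of $\Delta$ and $B$ say that $a$ and $b$ have the degrees required in Definition 2.1 and belong to row $i$.

Let $X=X(a,b)$. By Proposition 4.1, the cover of $\mathbf F_2$ in the square $(*)$ of $X$ is of Type $i$, with the same $\Delta$ and $B$. These data determine the cover, so it is isomorphic to $p$. By Proposition 2.3, $K_X$ is Cartier, ample and base-point-free, and $\varphi$ is the canonical morphism and is Galois with the stated group. By Proposition 3.1, $\delta\ge0$, with equality exactly for $i=1,2$. Finally, Lemma 1.2, 2) shows that $X$ has canonical singularities and that $\overline q$ is the morphism to the canonical model. ∎

## 5. Examples and counterexamples

This section is not needed for the proof. It shows that the list cannot be shortened, and it justifies the two comments made after the Theorem.

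**Proposition 5.1.** *Each of the four types occurs.*

*Proof.* The system $|3C_0+6f|$ and the four systems containing $B$ are base-point-free. So we can choose $\Delta$ and $B$ smooth and meeting transversally. Then $\overline X_1$ is smooth and $\varepsilon R+p_1^*B$ has at worst nodes. Hence $\overline X$ has at worst $A_1$ points, and the converse part of the Theorem applies. ∎

**Proposition 5.2.** *Let $\overline X$ be a normal surface with canonical singularities, constructed as in Type 4 but with $\Delta\sim2C_0+2f$ and $B\sim4C_0+9f$. Such surfaces exist, and all of them have $p_g\ge6$. In particular, their canonical models are not canonical covers of $S(0,2)\subset\mathbf P^3$.*

*Proof.* The divisor $\Delta$ is reduced and $\Delta\cdot C_0=-2$. So $\Delta$ is the disjoint union of $C_0$ and a member of $|C_0+2f|$. The trace zero module of $p_2$ is $\mathcal O(-M)$, with $M=p_1^*(3C_0+5f)-\overline C_0$, and indeed $2M\sim R+p_1^*B$. Existence follows as in Proposition 5.1.

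Since $K_{\overline X_1}\sim p_1^*(-C_0-3f)$, we have

$$K_{\overline X}\sim p_2^*(K_{\overline X_1}+M)\sim p_2^*\big(p_1^*(C_0+2f)+\overline C_0\big).$$

As $p_{1*}\mathcal O_{\overline X_1}=\mathcal O\oplus\mathcal O(-C_0-f)$, we conclude that

$$p_g(\overline X)\ge h^0(C_0+2f)+h^0(f)=4+2=6.\qquad∎$$

The summand $H^0(f)$ is the one missed in the proof of the converse part of [GP2, Theorem 4.2].

**Remark 5.3.** Take general curves $\Gamma\in|C_0+2f|$ and $A',B'\in|2C_0+4f|$. The divisors $C_0+\Gamma+A'$ and $C_0+\Gamma+B'$ both lie in $|4C_0+6f|$. The normalized fiber product of the double covers branched along them is a smooth surface, with

$$p_*\mathcal O_{\overline X}=\mathcal O\oplus\mathcal O(-2C_0-3f)^{\oplus2}\oplus\mathcal O(-2C_0-4f).$$

Its geometric genus is $1$. So the reducedness condition in Type 3 cannot be dropped from the converse.
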